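\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\op{{\mathrm{op}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Convergence in total variation without\\ non degeneracy
assumptions:\\ the exact condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity under which, for random vectors on the Wiener
space, convergence in law to an absolutely continuous limit implies
convergence in total variation. Nothing is assumed about the Malliavin
matrices. In the class where the $j$th derivative is bounded in $L^p$ by
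$C^{j+1}M_j$, with $M$ log-convex, the implication holds if and only if
$\sum_j\sqrt j\,M_{j-1}/M_j=\infty$. The same condition is necessary and
sufficient for an almost sure Sard theorem, and for the converse of the
Bouleau--Hirsch criterion. The critical Gevrey order is $3/2$, and the
critical decay of the $q$th chaos is $\exp(-q^{1/3})$. Sufficiency is
proved for a general noise satisfying an isoperimetric inequality.
\end{abstract}

\parindent 0pt
\parskip 4pt

\textbf{Keywords}: Malliavin calculus, total variation distance, Sard's
theorem, isoperimetric inequality, Denjoy--Carleman classes.

\textbf{2020 MSC}: 60H07, 60F05, 26E10.

\section{Introduction}

In this paper we consider $d$ dimensional Wiener functionals $F_n$ which
converge in law to an absolutely continuous limit, and we find exactly how
smooth they must be for the convergence to hold automatically in total
variation.

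Bally and Caramellino \cite{BC} proved convergence in total variation when
the sequence is bounded in every $\D^{3,p}$ and the Malliavin matrices
satisfy
\begin{equation}\label{ND}
\lim_{\varepsilon\to0}\limsup_n\P(\det\sigma_{F_n}<\varepsilon)=0 .
\end{equation}
Later papers lower the regularity and give rates \cite{Ko,KZ1}, or replace
(\ref{ND}) by the convergence of $\det\sigma_{F_n}$ to a positive limit
\cite{BCP}. All of them need information on $\sigma_{F_n}$ which a limit
theorem for $F_n$ does not supply.

More is known in a fixed finite sum of chaoses. For $d=1$, Nourdin and Poly
\cite{NP} only need a non constant limit. For $d>1$, Nourdin, Nualart and
Poly \cite{NNP} need $\inf_n\E(\det\sigma_{F_n})>0$, and Kosov and Zhukova
\cite{KZ2} have recently shown that an absolutely continuous limit is enough.
Moreover, such a polynomial vector has a density only if $\det\sigma_F>0$
a.s.\ \cite{Kus,NNP}, so the criterion of Bouleau and Hirsch \cite{BH} is
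then also necessary. These results rest on anti-concentration and algebraic
dependence of polynomials.

We show that the phenomenon extends far beyond polynomials, and we locate the
point where it stops. Let $1=R_1\le R_2\le\cdots$ and $M_j=R_1\cdots R_j$,
and suppose that $\|D^jF_n\|_p\le C^{j+1}M_j$ for some $p>1$. Our main result,
Theorem \ref{Main}, says that \emph{convergence in law to an absolutely
continuous limit implies convergence in total variation for all such
sequences if and only if}
\begin{equation}\label{crit}
\sum_{j\ge1}\frac{\sqrt j}{R_j}=\infty .
\end{equation}
The threshold depends neither on $d$ nor on $p$, and it is the same if only
Gaussian limits are allowed. For $M_j=(j!)^s$ it reads $s\le3/2$. For
expansions whose $q$th chaos is of size $\exp(-cq^a)$ it reads $a\ge1/3$.
Condition (\ref{crit}) is weaker than the quasi-analyticity condition
$\sum1/R_j=\infty$. So in our classes $\P(\det\sigma_F=0)$ may lie strictly
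between $0$ and $1$, and no inequality of Carbery--Wright type is available.
Unlike the results for polynomials, ours come with no rate.

The reason behind the theorem is a form of Sard's theorem: under
(\ref{crit}), the law of $F$ on the event $\{\det\sigma_F=0\}$ is singular,
and this survives passage to a limit in law. (In the plane, a property of
this kind is called the weak Sard property \cite{ABC}.) The classical Sard
theorem fails in infinite dimension \cite{Kup}. The known substitutes concern
Fredholm maps, perturbations of the identity of the Wiener space \cite{UZ},
or polynomial maps on suitable compact sets \cite{LRT}.

The proof compares two bounds on one perimeter. Almost everywhere on its zero
set, $\det\sigma_F$ vanishes to infinite order. Hence this set can be
essentially enclosed in a region where $\det\sigma_F\le2^{-k}$ and whose
Gaussian perimeter is about $R_ke_k$, with $\sum e_k<\infty$. Suppose that the
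image of the zero set is not singular. Then, for $d=1$, the region breaks into
pieces of exponentially small probability, and by isoperimetry its perimeter
is at least $c\sqrt k$. This contradicts (\ref{crit}). For $d>1$ we argue in
the same way on the level sets of the first components.

For the upper bound we adapt the function that Bang \cite{Ba} used to prove
the Denjoy--Carleman theorem; see also \cite{NSV}. For the lower bound we
prove an isoperimetric inequality on level sets. It is an $L^1$ relative of
the logarithmic Sobolev inequalities of Ecker and Brendle on submanifolds
\cite{Br}, and its Jacobian computation is the one behind Ramer's formula
\cite{UZ}. Our counterexample follows Kupka \cite{Kup} in letting independent
variables write the digits of a critical value.

Section \ref{results} contains the statements, first for an abstract finite
dimensional noise and then on the Wiener space. The Sard theorem is proved in
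Section \ref{proof}, and the necessity of (\ref{crit}) in Section
\ref{necessity}. Section \ref{examples} deals with chaos expansions and with
partition functions.

\section{Main results}\label{results}

\subsection{Abstract framework}\label{abstract}

Let $F:\R^N\to\R^d$ be smooth. We write $|D^jF|$ for the Hilbert--Schmidt
norm of its $j$th derivative, and
\[
|D^jF|_\op=\sup\{|D^jF(h_1,\dots,h_j)|:|h_i|\le1\}\le|D^jF|,\qquad
\sigma_F=(\langle DF^i,DF^l\rangle)_{i,l\le d}.
\]

$\square$ \textbf{The noise.} We fix $\theta\in(0,1/2]$ and $K\ge1$. A noise
is a probability $\P(dx)=e^{-V(x)}dx$ on some $\R^N$, $N>d$, where $V$ is
smooth, $|D^2V|_\op\le K$, and
\begin{equation}\label{iso}
(\ln1/\eta)^\theta\,\E(u)\le K\,\E|Du|
\end{equation}
for every $\eta\in(0,1/2]$ and every compactly supported Lipschitz $u\ge0$
with $\P(u>0)\le\eta$.

By the Gaussian isoperimetric inequality, a set of standard Gaussian measure
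$t\le1/2$ has perimeter at least $ct\sqrt{\ln1/t}$. So, by the coarea formula,
the standard Gaussian law is a noise with $\theta=1/2$ and a universal $K$.
By \cite{BL} one may also take $\theta=1/2$ whenever $cI\le D^2V\le CI$.
No constant below depends on $N$.

The operator $L=-\Delta+\langle DV,D\,\cdot\rangle$ acts on tensors
componentwise.

$\square$ \textbf{The functionals.} We fix $1=R_1\le R_2\le\cdots$ and put
$M_0=1$, $M_j=R_1\cdots R_j$. We consider smooth maps $F_n:\R^{N_n}\to\R^d$,
each defined on its own noise. We use the following hypotheses.

\begin{itemize}
\item[(H1)] \emph{For every $j\ge0$,
$\ \sup_n\E\big(|D^{j+1}F_n|+|LD^jF_n|+|DLF_n|\big)<\infty$.}

\item[(H2)] \emph{For every $\eta>0$ there are $C_0\ge1$ and Lipschitz
functions $\Theta_n$ with values in $[0,1]$ such that
$\E(1-\Theta_n)\le\eta$, $\E|D\Theta_n|\le C_0$ and}
\[
\limsup_n\E(\Theta_n|D^jF_n|_\op)\le C_0^jM_j\qquad\text{\emph{for every }}j\ge1 .
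\]

\item[(H3)] $\sum_{j\ge1}j^\theta/R_j=\infty$.
\end{itemize}

\begin{theorem}\label{Sard}
Assume (H1), and let $(F_n,\sigma_{F_n})$ converge in law to $(X,S)$.

\textbf{A.} If (H2) and (H3) hold, the measure $\P(X\in\cdot\,,\ \det S=0)$
is singular with respect to the Lebesgue measure.

\textbf{B.} Under (H1) alone, if $\det S=0$ a.s.\ then the law of $X$ is not
absolutely continuous.
\end{theorem}

The proof is given in Section \ref{proof}.

\begin{remark}
The localization in (H2) allows a random radius of analyticity. Suppose that
for every $\eta$ there are $\rho,C>0$ and sets $A_n$ with $\P(A_n)\ge1-\eta$
with this property: $F_n$ has a holomorphic extension, bounded by $C$, to the
complex ball of radius $2\rho$ around each point of $A_n$. Then Cauchy's
inequalities give (H2) with $R_j=j$ and
$\Theta_n=(1-\mathrm{dist}(\cdot,A_n)/\rho)_+$, and (H3) holds for every
$\theta$.
\end{remark}

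\subsection{Convergence results}

We need three elementary tools.

$\square$ \textbf{A measure of absolute continuity.} For a finite measure
$\nu$ on $\R^d$, let $p_\nu$ be the density of its absolutely continuous part.
We set
\begin{equation}\label{alpha}
\alpha(\nu)=\int1\wedge p_\nu\,dx
=\inf\Big\{\int(1-\phi)\,d\nu+\int\phi\,dx:\ \phi\in C_c(\R^d),\ 0\le\phi\le1\Big\}.
\end{equation}
The inequality $\le$ is clear. For the other one, take the union of
$\{p_\nu>1\}$ and of a null set carrying the singular part, and approximate
its indicator in $L^1(\nu+dx)$.

Clearly $\nu$ is singular if and only if $\alpha(\nu)=0$. By (\ref{alpha}),
$\alpha$ is $1$-Lipschitz for the total variation norm $\|\cdot\|$ and upper
semi-continuous for weak convergence. Also
$\alpha(\nu)\le\alpha(\nu*\rho)$ for every probability $\rho$. We write
$d_{TV}$ for the norm of the difference of two laws, so $d_{TV}\le2$.

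$\square$ \textbf{Localization.} Let $\kappa(t)=1\wedge(2-2t)_+$ for
$t\in[0,\infty]$. For a smooth $G:\R^N\to\R^r$ and $\Lambda\ge4$ we put
\[
Q_G=|DG|+|D^2G|+|LG|+\frac1{\det\sigma_G},\qquad
\Psi_\Lambda(G)=\kappa(2Q_G/\Lambda).
\]
We allow $r=0$, with $\det\sigma_G=Q_G=1$. The function $\Psi_\Lambda(G)$ is
locally Lipschitz, its support lies in the open set $\{Q_G<\Lambda\}$, and
\begin{equation}\label{DPsi}
|D\Psi_\Lambda(G)|\le C(r,\Lambda)\,(1+|D^3G|+|DLG|).
\end{equation}

$\square$ \textbf{Integration by parts.} The next lemma is the usual localized
estimate.

\begin{lemma}\label{IBP}
Let $G:\R^N\to\R^r$ and $f:\R^N\to\R$ be smooth. Let $w:\R^N\to[0,1]$ be
locally Lipschitz with support in $\{Q_G<\Lambda\}$. Then for
$\phi\in C_b^1(\R^{r+1})$ and $i\le r$,
\[
|\E(w\,\partial_i\phi(G,f))|\le C(r,\Lambda)\big(\|\phi\|_\infty(1+\E|Dw|)
+\|\partial_{r+1}\phi\|_\infty\E|Df|\big).
\]
\end{lemma}

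\textbf{Proof.} Let $U=\sum_l(\sigma_G^{-1})_{il}DG^l$. On $\{Q_G<\Lambda\}$
both $U$ and its divergence
\[
\sum_l\big((\sigma_G^{-1})_{il}LG^l-\langle D(\sigma_G^{-1})_{il},DG^l\rangle\big)
\]
are bounded by $C(r,\Lambda)$. Moreover
$\partial_i\phi(G,f)=\langle D(\phi(G,f)),U\rangle
-\partial_{r+1}\phi(G,f)\langle Df,U\rangle$. Multiply by $w$ and integrate
the first term by parts. $\square$

We combine it with the compact embedding of $BV$ in $L^1_{loc}$, which gives
the following for finite measures:
\begin{equation}\label{BV}
\begin{array}{c}
\text{if $\nu_n\to\nu$ weakly and $|\int\partial_i\phi\,d\nu_n|\le C\|\phi\|_\infty$
for all $n$, $i$ and $\phi\in C_b^1$,}\\[2pt]
\text{then $\nu_n$ and $\nu$ are absolutely continuous and $\|\nu_n-\nu\|\to0$.}
\end{array}
\end{equation}

In the next theorem the limit law is arbitrary.

\begin{theorem}\label{Conv}
Assume (H1), (H2) and (H3). Suppose that the laws $\mu_n$ of $F_n$ converge
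weakly to $\mu$, and let $s$ be the mass of the singular part of $\mu$. Then:

\textbf{A.} $\limsup_n\|\mu_n-\mu\|\le2s$. So if $\mu$ is absolutely
continuous, the convergence holds in total variation.

\textbf{B.} $\lim_n\int1\wedge|p_{\mu_n}-p_\mu|\,dx=0$.

\textbf{C.} $\lim_{\varepsilon\to0}\limsup_n\P(\det\sigma_{F_n}<\varepsilon)=s$.
So (\ref{ND}) holds if and only if $\mu$ is absolutely continuous.
\end{theorem}

\textbf{Proof.} By (H1), every subsequence has a further subsequence along
which $(F_n,\sigma_{F_n},Q_{F_n})$ converges in law to some $(X,S,Q)$, where
$Q\in[0,\infty]$ is finite exactly on $\{\det S>0\}$. We work along it.

Let $\mu_{n,\Lambda}$ be the law of $F_n$ under $\Psi_\Lambda(F_n)\,d\P$, and
let $\mu_\Lambda$ be the law of $X$ under $\kappa(2Q/\Lambda)\,d\P$. By Lemma
\ref{IBP} with $f=0$, (\ref{DPsi}) and (\ref{BV}), $\mu_\Lambda$ is absolutely
continuous and $\|\mu_{n,\Lambda}-\mu_\Lambda\|\to0$. As
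$\Lambda\uparrow\infty$, $\mu_\Lambda$ increases to
$\P(X\in\cdot\,,\det S>0)$. By Theorem \ref{Sard}~\textbf{A}, this measure is
therefore the absolutely continuous part of $\mu$. So
\[
\P(\det S=0)=s,\qquad \varepsilon_\Lambda:=\|p_\mu dx-\mu_\Lambda\|\to0 .
\]
We get $\limsup_n\|\mu_n-\mu\|\le2(1-\|\mu_\Lambda\|)=2s+2\varepsilon_\Lambda$,
which proves \textbf{A}. Next,
\[
\int1\wedge|p_{\mu_n}-p_\mu|\,dx\le\alpha(\mu_n-\mu_{n,\Lambda})
+\|\mu_{n,\Lambda}-\mu_\Lambda\|+\varepsilon_\Lambda ,
\]
and $\limsup_n\alpha(\mu_n-\mu_{n,\Lambda})\le\alpha(\mu-\mu_\Lambda)\le
\varepsilon_\Lambda$. This proves \textbf{B}.

Let $s'$ be the left hand side in \textbf{C}. The portmanteau theorem gives
$s'\ge s$. Conversely, choose $n_i\uparrow\infty$ with
$\P(\det\sigma_{F_{n_i}}<1/i)\ge s'-1/i$, and start the extraction from this
subsequence. Then $s=\P(\det S=0)\ge s'$. $\square$

\begin{remark}\label{partial}
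Assume only (H1), and let $\mu$ be absolutely continuous. Along the
subsequence we still have $\limsup_n\|\mu_n-\mu\|\le2\P(\det S=0)$. So Theorem
\ref{Sard}~\textbf{B} gives $\limsup_n\|\mu_n-\mu\|<2$: a positive fraction of
the mass always converges in total variation.
\end{remark}

\subsection{Functionals on the Wiener space}

Let $W$ be an isonormal process over an infinite dimensional Hilbert space
with orthonormal basis $(e_i)_{i\ge1}$. We use the notation of \cite{Nu},
except that $L=\delta D$. We fix $p\in(1,\infty)$.

\begin{proposition}\label{transfer}
Theorems \ref{Sard} and \ref{Conv} and Remark \ref{partial} hold for Wiener
functionals, with $\theta=1/2$. Here (H1) is replaced by
$\sup_n\|F_n\|_{j,p}<\infty$ for every $j$, and in (H2) we take
$\Theta_n\in\D^{1,1}$.
\end{proposition}

\textbf{Proof.} Choose polynomials $\widetilde F_n$ in finitely many $W(e_i)$
with $\|F_n-\widetilde F_n\|_{n,p}\le1/n$. They satisfy (H1), by the identity
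$LD^j=D^j(L-j)$ and Meyer's inequality $\|LF\|_{j,p}\le C\|F\|_{j+2,p}$.

Let $P_t$ be the Ornstein--Uhlenbeck semigroup, and put
$\widetilde\Theta_n=P_t\,\E(\Theta_n\mid W(e_1),\dots,W(e_N))$. This is a
Lipschitz function with values in $[0,1]$. It has the same mean as
$\Theta_n$, and $\E|D\widetilde\Theta_n|\le\E|D\Theta_n|$. Taking $t$ small
and $N$ large, depending on $n$, we obtain (H2) for $\widetilde F_n$. Since
$(\widetilde F_n,\sigma_{\widetilde F_n})$ and $(F_n,\sigma_{F_n})$ have the
same limit in law, Theorem \ref{Sard} carries over.

The only other input in the proof of Theorem \ref{Conv} is the bound
\[
|\E(\Psi_\Lambda(F)\partial_i\phi(F))|\le C\|\phi\|_\infty(1+\|F\|_{3,p}),
\]
and it extends from polynomials to $(\D^{3,p})^d$ by density. $\square$

We denote by $\D^{M,p}$ the class of all $F\in\bigcap_j(\D^{j,p})^d$ such
that, for some $C$,
\[
\|D^jF\|_p\le C^{j+1}M_j\qquad\text{for every }j\ge0 .
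\]
A sequence is \emph{bounded in} $\D^{M,p}$ if one $C$ works for all its terms.

\begin{theorem}\label{Main}
Let $d\ge1$ and $1<p<\infty$. The following assertions are equivalent.
\begin{itemize}
\item[i)] $\sum_{j\ge1}\sqrt j/R_j=\infty$.
\item[ii)] Every bounded sequence in $\D^{M,p}$ which converges in law to an
absolutely continuous limit converges in total variation.
\item[iii)] Every bounded sequence in $\D^{M,p}$ which converges in law to
$N(0,I_d)$ converges in total variation.
\item[iv)] For every $F\in\D^{M,p}$ there is a Lebesgue null set
$Z\subset\R^d$ such that $F\in Z$ a.s.\ on $\{\det\sigma_F=0\}$.
\item[v)] If $F\in\D^{M,p}$ has an absolutely continuous law, then
$\det\sigma_F>0$ a.s.
\end{itemize}
\end{theorem}

\textbf{Proof.} A bounded sequence in $\D^{M,p}$ satisfies (H2) with
$\Theta_n=1$. So, by Proposition \ref{transfer}, i) implies ii). It also
implies iv): apply Theorem \ref{Sard} to a constant sequence. Clearly ii)
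implies iii), and iv) implies v). Proposition \ref{counter} below shows that
iii) and v) both fail when i) fails. $\square$

\section{Proof of Theorem \ref{Sard}}\label{proof}

We work in the framework of Section \ref{abstract}.

\subsection{Isoperimetry on level sets}

Fix a smooth $G:\R^N\to\R^r$, with $0\le r<N$, and $\Lambda\ge4$. In this
subsection and the next, $c$ and $C$ are positive constants which depend only
on $r,\Lambda,K,\theta$.

On $O=\{Q_G<\Lambda\}$ the eigenvalues of $\sigma_G$ lie in
$[\Lambda^{1-2r},\Lambda^2]$. For $y\in\R^r$, the set $\Sigma_y=O\cap\{G=y\}$
is a submanifold. We equip it with the measure $\P_y$ which has density
$e^{-V}(\det\sigma_G)^{-1/2}$ with respect to the surface measure. The coarea
formula reads
\begin{equation}\label{coarea}
\E(u1_O)=\int_{\R^r}dy\int u\,d\P_y .
\end{equation}
We write $D^T$ for the gradient along $\Sigma_y$. If $r=0$, there is a single
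level set, $\Sigma_y=\R^N$, and $\P_y=\P$.

\begin{lemma}\label{level}
Let $0<\eta\le c$, and let $u\ge0$ be a Lipschitz function with compact
support in $\Sigma_y$ such that $\P_y(u>0)\le\eta$. Then
\[
(\ln1/\eta)^\theta\int u\,d\P_y\le C\int|D^Tu|\,d\P_y .
\]
\end{lemma}

\textbf{Proof.} For $r=0$ this is (\ref{iso}). For $r\ge1$ we spread $u$ over a
tube of fixed width, which is allowed to intersect itself. Let
$B=\{v\in\R^r:|v|<1/(2\Lambda)\}$ and
\[
\Gamma:\Sigma_y\times B\to\R^N,\qquad\Gamma(x,v)=x+\sum_iv_iDG^i(x).
\]

\textbf{Step 1: the Jacobian.} Let $\Pi$ be the orthogonal projection on the
tangent space at $x$, and let $A=\sum_iv_iD^2G^i(x)$. Then $|A|\le1/2$ and
$|\Gamma-x|\le1/2$. The differential of $\Gamma$ is
\[
(\xi,v')\longmapsto(I+A\Pi)\Big(\xi+\sum_iv_i'DG^i(x)\Big).
\]
So $\Gamma$ is a local diffeomorphism, $(d\Gamma)^{-1}$ has operator norm at
most $C$, and the Jacobian is $J=\det(I+A\Pi)\sqrt{\det\sigma_G}$.

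We have $|\mathrm{tr}((A\Pi)^m)|\le|A|^m$ for $m\ge2$, and $I-\Pi$ has rank
$r$. Expanding the logarithm, we get
\[
|\ln\det(I+A\Pi)-\mathrm{tr}A|\le1+r .
\]
The bound on $D^2V$ gives
\[
\Big|V(\Gamma)-V(x)-\sum_iv_i\langle DV,DG^i\rangle(x)\Big|\le K .
\]
The two linear terms may be large, but their difference is not:
\[
\mathrm{tr}A-\sum_iv_i\langle DV,DG^i\rangle=-\langle v,LG\rangle\in[-1/2,1/2].
\]
Hence $c\le Je^{V(x)-V(\Gamma)}\le C$. For a Borel function $h\ge0$ on
$\Sigma_y\times B$, put $\Gamma_*h(z)=\sum_{\Gamma(x,v)=z}h(x,v)$. The area
formula yields
\begin{equation}\label{area}
c\iint h\,d\P_y\,dv\le\E(\Gamma_*h)\le C\iint h\,d\P_y\,dv .
\end{equation}

\textbf{Step 2: the extension.} Let $h(x,v)=u(x)\kappa(4\Lambda|v|)$ and
$\tilde u=\Gamma_*h$. The support of $h$ is compact, so it is covered by
finitely many open sets on which $\Gamma$ is a diffeomorphism. A partition of
unity shows that $\tilde u$ is Lipschitz with compact support, and that the
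sum defining it may be differentiated term by term almost everywhere. Thus
$|D\tilde u|\le C\,\Gamma_*(|D^Tu|+u)$. By (\ref{area}),
\[
\E(\tilde u)\ge c\int u\,d\P_y,\qquad
\E|D\tilde u|\le C\int(|D^Tu|+u)\,d\P_y,\qquad\P(\tilde u>0)\le C\eta .
\]
Apply (\ref{iso}) to $\tilde u$. For $\eta$ small enough, the term
$C\int u\,d\P_y$ is absorbed by the left hand side. $\square$

\subsection{The basic estimate}

Let $\psi(t)=(1-|t|)_+$. We denote by $\rho_\delta$ the law on $\R^{r+1}$ of
$(0,\dots,0,\delta\zeta)$, where $\zeta$ has density $\psi$.

\begin{proposition}\label{basic}
Let $F=(G,f):\R^N\to\R^r\times\R$ be smooth and let $0<\delta\le c$. Let
$w:\R^N\to[0,1]$ be locally Lipschitz with support in $O$, and suppose that
$\det\sigma_F\le\delta^2$ on $\{w>0\}$. Then the law $\nu$ of $F$ under
$w\,d\P$ satisfies
\[
\alpha(\nu*\rho_\delta)\le C\,\frac{1+\E|Dw|}{(\ln1/\delta)^\theta}.
\]
\end{proposition}

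\textbf{Proof.} We may assume that $w$ has compact support: multiply it by
$\kappa(|x|/\ell)$ and let $\ell\to\infty$. Since
$\det\sigma_F=\det\sigma_G\,|D^Tf|^2$, we have $|D^Tf|\le\sqrt\Lambda\,\delta$
on $\{w>0\}$. So the functions $u_z=w\,\psi((z-f)/\delta)$, $z\in\R$, satisfy
\[
|D^Tu_z|\le(|Dw|+\sqrt\Lambda)\,1_{\{|z-f|\le\delta\}}\quad\text{a.e.}
\]
By (\ref{coarea}), the measure $\nu*\rho_\delta$ has density $m/\delta$, where
$m(y,z)=\int u_z\,d\P_y$. In particular, the set $\{m>\sqrt\delta\}$ has
Lebesgue measure at most $\sqrt\delta$.

Outside this set, $\P_y(u_z>\delta^{1/4})\le\delta^{1/4}$. Lemma \ref{level},
applied to $(u_z-\delta^{1/4})_+$, then gives for almost all such $(y,z)$
\[
m(y,z)\le\int\Big(\delta^{1/4}+C\,\frac{1+|Dw|}{(\ln1/\delta)^\theta}\Big)
1_{\{|z-f|\le\delta\}}\,d\P_y .
\]
We integrate in $z$ and $y$, and use (\ref{coarea}) once more:
\[
\alpha(\nu*\rho_\delta)\le\sqrt\delta+\frac1\delta\iint_{\{m\le\sqrt\delta\}}m\,dy\,dz
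\le\sqrt\delta+2\delta^{1/4}+2C\,\frac{1+\E|Dw|}{(\ln1/\delta)^\theta}.
\qquad\square
\]

\subsection{Localization around the zeros of the determinant}

We now build weights to which Proposition \ref{basic} applies. The first lemma
says that where the determinant is very small, its derivatives are small too.

\begin{lemma}\label{flat}
Assume (H1) and let $g_n=\det\sigma_{F_n}$. For every $j\ge0$ and $\eta>0$,
\[
\lim_{\varepsilon\to0}\sup_n\P(g_n\le\varepsilon,\ |D^jg_n|>\eta)=0 .
\]
\end{lemma}

\textbf{Proof.} We drop the index $n$ and put $v=D^jg$. By induction on $j$, it
is enough to show that $\P(|v|\le\varepsilon,|Dv|>\eta)\to0$ as
$\varepsilon\to0$, uniformly in $n$.

Let $\Xi=\kappa(\ell^{-1}\sum_{i=1}^{j+2}|D^iF|)$, so that
$\P(\Xi<1)\le C/\ell$. The tensor $v$ is a sum of a bounded number of terms
$T(D^{i_1}F,\dots,D^{i_{2d}}F)$, where $1\le i_l\le j+1$ and $T$ is multilinear
of norm at most $1$ for the Hilbert--Schmidt norms. By the product rules for
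$D$ and $L$, on $\{\Xi>0\}$ we have
\[
|Dv|\le C_\ell,\qquad|Lv|\le C_\ell\Big(1+\sum_{i=1}^{j+1}|LD^iF|\Big).
\]
Put $\hat v=v/\sqrt{|v|^2+\varepsilon^2}$. Then $|\hat v|\le1$ and
$\langle D\hat v,Dv\rangle\ge\varepsilon^2(|v|^2+\varepsilon^2)^{-3/2}|Dv|^2$.
An integration by parts and (H1) give
\[
\frac1{3\varepsilon}\E\big(\Xi|Dv|^21_{\{|v|\le\varepsilon\}}\big)
\le\E(\Xi\langle D\hat v,Dv\rangle)\le\E(\Xi|Lv|+|D\Xi||Dv|)\le C'_\ell .
\]
So $\P(|v|\le\varepsilon,|Dv|>\eta)\le C/\ell+3C'_\ell\,\varepsilon/\eta^2$.
Let $\varepsilon\to0$ and then $\ell\to\infty$. $\square$

The second lemma is the only place where the growth of the derivatives
matters.

\begin{lemma}\label{Bang}
Let $F:\R^N\to\R^d$ be smooth, $g=\det\sigma_F$, $0\le\Theta\le1$ and
$C_0\ge1$. Suppose that $\E(\Theta|D^jF|_\op)\le C_0^jM_j$ for
$1\le j\le m+2$. Then there are locally Lipschitz functions
$\chi_1,\dots,\chi_m$ with values in $[0,1]$ such that
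\begin{itemize}
\item[a)] $g\le2^{-k}$ on $\{\chi_k>0\}$;
\item[b)] $\E\big(\Theta(1-\chi_k)1_{\{\max_{0\le j\le k}|D^jg|\le2^{-k-1}\}}\big)\le2^{1-k}$;
\item[c)] $\sum_{k=1}^m\E(\Theta|D\chi_k|)/R_{k+2}\le C_1$, where $C_1$ depends
only on $d$ and $C_0$.
\end{itemize}
\end{lemma}

\textbf{Proof.} Put $a=2C_0$ and
\[
A_k=\max_{1\le j\le k+1}\frac{|D^jF|_\op}{a^jM_j}.
\]
Then $\E(\Theta A_k)\le\sum_j2^{-j}\le1$ for $k\le m+1$. Leibniz' rule gives
\[
|D^{k+1}g|_\op\le d!\sum_{j_1+\dots+j_{2d}=k+1}\frac{(k+1)!}{j_1!\cdots j_{2d}!}
\prod_{l=1}^{2d}|D^{j_l+1}F|_\op .
\]
In each term at most one $j_l$ exceeds $k$. Also $\prod_lM_{j_l+1}\le M_{k+2}$,
because $R$ is non decreasing and $R_1=1$. Hence
\[
|D^{k+1}g|_\op\le d!\,(2d)^{k+1}a^{k+1+2d}M_{k+2}\,A_k^{2d-1}A_{k+1}.
\]
So there is $b=b(d,C_0)\ge1$ such that, for every $k$,
\begin{equation}\label{top}
|D^{k+1}g|_\op\le4^{-k}b^{k+1}M_{k+2}A_{k+1}\qquad\text{on }\{A_k\le2^k\}.
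\end{equation}
We define Bang's function and the cut-off by
\[
B_k=\max_{0\le j\le k}\frac{|D^jg|_\op}{b^jM_{j+1}},\qquad
\chi_k=\kappa(2^{-k}A_k)\,\kappa(2^kB_k).
\]
Property a) holds because $g\le B_k$. On the event appearing in b) we have
$\kappa(2^kB_k)=1$. There, $\chi_k<1$ forces $A_k>2^{k-1}$, and b) follows
from Markov's inequality.

The gradient of $|D^jg|_\op$ is a.e.\ bounded by $|D^{j+1}g|_\op$, and likewise
for $F$. Therefore
\[
|DA_k|\le aR_{k+2}A_{k+1},\qquad|DB_k|\le bR_{k+2}B_{k+1}\quad\text{a.e.}
\]
By (\ref{top}), $B_{k+1}\le B_k+4^{-k}A_{k+1}$ on $\{A_k\le2^k\}$. The gradient
of $\kappa(2^kB_k)$ vanishes a.e.\ outside $E_k=\{2^{-k-1}<B_k<2^{-k}\}$.
Altogether,
\[
|D\chi_k|\le2R_{k+2}\big((a+b)2^{-k}A_{k+1}+b\,1_{E_k}\big)\quad\text{a.e.}
\]
Since $B_k$ is non decreasing in $k$, the sets $E_k$ are pairwise disjoint.
This gives c) with $C_1=2a+4b$. $\square$

\subsection{End of the proof}

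\textbf{Step 1: reduction.} Let $\Delta_0=1,\Delta_1,\dots,\Delta_d$ be the
leading principal minors of $S$. For $r<d$, consider the assertion
\begin{equation}\label{claim}
\text{the law of $(X^1,\dots,X^{r+1})$ on $\{\Delta_r>0=\Delta_{r+1}\}$ is
singular in $\R^{r+1}$.}
\end{equation}
It implies that the law of $X$ on the same event is singular in $\R^d$. These
events cover $\{\det S=0\}$, so \textbf{A} follows from (\ref{claim}) for all
$r<d$. For \textbf{B} we only need (\ref{claim}) for the largest $r$ with
$\P(\Delta_r>0)>0$, and for this $r$ we have $\Delta_{r+1}=0$ a.s.

In both cases we discard the last components. So we assume $d=r+1$, and we
write $F_n=(G_n,f_n)$ and $g_n=\det\sigma_{F_n}$. Passing to a subsequence,
$(F_n,\sigma_{F_n},Q_{G_n})$ converges in law to $(X,S,Q)$, where $Q$ is finite
exactly on $\{\Delta_r>0\}$. Fix $\Lambda\ge4$, and let $\nu$ be the law of $X$
under $\kappa(2Q/\Lambda)1_{\{\det S=0\}}\,d\P$. As $\Lambda\uparrow\infty$,
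these measures increase to the one in (\ref{claim}). So it suffices to prove
that $\alpha(\nu)=0$.

\textbf{Step 2: passage to the limit.} Let $\delta\le c$. Suppose that, along a
subsequence, we have locally Lipschitz functions $\Xi_n$ with values in
$[0,1]$ such that
\[
g_n\le\delta^2\text{ on }\{\Xi_n>0\},\qquad\E|D\Xi_n|\le\gamma,\qquad
\lim_{\varepsilon\to0}\limsup_n\E\big((1-\Xi_n)1_{\{g_n\le\varepsilon\}}\big)\le\gamma' .
\]
We claim that
\begin{equation}\label{core}
\alpha(\nu)\le C\,\frac{1+\gamma}{(\ln1/\delta)^\theta}+\gamma' ,
\end{equation}
where $C$ depends only on $r,\Lambda,K,\theta$ and on the bounds in (H1).

Let $w_n=\Psi_\Lambda(G_n)\Xi_n$, and let $\nu_n$ be the law of $F_n$ under
$w_nd\P$. By (\ref{DPsi}), $\E|Dw_n|\le C+\gamma$. We may assume that $\nu_n$
converges weakly to some $\nu_\infty$.

For $\phi\in C_b^1$ we have
$\|\partial_{r+1}(\phi*\rho_\delta)\|_\infty\le2\|\phi\|_\infty/\delta$.
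Together with Lemma \ref{IBP}, applied to $\phi*\rho_\delta$, this shows that
the measures $\nu_n*\rho_\delta$ satisfy the hypothesis of (\ref{BV}), with a
constant that depends on $\delta$ but not on $n$. So they converge in total
variation, and Proposition \ref{basic} gives
\[
\alpha(\nu_\infty)\le\alpha(\nu_\infty*\rho_\delta)
=\lim_n\alpha(\nu_n*\rho_\delta)\le C\,\frac{1+\gamma}{(\ln1/\delta)^\theta}.
\]
Moreover, for every continuous $\phi$ with $0\le\phi\le1$ and every
$\varepsilon>0$,
\[
\int\phi\,d\nu\le\lim_n\E\big(\phi(F_n)\Psi_\Lambda(G_n)\kappa(g_n/\varepsilon)\big)
\le\int\phi\,d\nu_\infty+\limsup_n\E\big((1-\Xi_n)1_{\{g_n\le\varepsilon\}}\big).
\]
By (\ref{alpha}), $\alpha(\nu)\le\alpha(\nu_\infty)+\gamma'$. This proves
(\ref{core}).

\textbf{Step 3: proof of A.} Fix $\eta>0$ and $k_0\ge1$. Take $\Theta_n$ and
$C_0$ from (H2), and let $C_1$ be the constant that Lemma \ref{Bang} attaches
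to $2C_0$. By (H3) there is $m$ such that
\[
\sum_{k=k_0}^m\frac{k^\theta}{R_{k+2}}>\frac{C_1}\eta .
\]
For large $n$, Lemma \ref{Bang} applies to $F_n$ and $\Theta_n$ with the
constant $2C_0$, and provides functions $\chi_{k,n}$. By c), there is
$k\in[k_0,m]$ with
\[
\E(\Theta_n|D\chi_{k,n}|)\le\eta k^\theta .
\]
Along a subsequence, $k$ does not depend on $n$. We use Step 2 with
$\Xi_n=\Theta_n\chi_{k,n}$, $\delta=2^{-k/2}$ and $\gamma=C_0+\eta k^\theta$.
By b) and Lemma \ref{flat}, we may take $\gamma'=\eta+2^{1-k}$. So, for large
$k_0$,
\[
\alpha(\nu)\le C\big((1+C_0)k_0^{-\theta}+\eta\big)+\eta+2^{1-k_0},
\]
where $C$ depends neither on $\eta$ nor on $k_0$. Letting $k_0\to\infty$ and
then $\eta\to0$, we obtain $\alpha(\nu)=0$.

\textbf{Step 4: proof of B.} Here $g_n\to0$ in probability. By Lemma
\ref{flat}, $|Dg_n|\to0$ in probability as well. For $\ell\ge1$ take
\[
\Xi_n=\kappa\big((|DF_n|+|D^2F_n|)/\ell\big)\,\kappa(g_n/\delta^2).
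\]
On the support of the first factor, $|Dg_n|$ is bounded uniformly in $n$. So
$\limsup_n\E|D\Xi_n|\le C$, with $C$ independent of $\delta$ and $\ell$. We may
take $\gamma'=C/\ell$. Letting $\delta\to0$ and $\ell\to\infty$ in
(\ref{core}), we obtain $\alpha(\nu)=0$. $\square$

\section{Necessity of the condition}\label{necessity}

\begin{proposition}\label{counter}
Suppose that $\sum_j\sqrt j/R_j<\infty$. Then there are Wiener functionals $F$
and $F_n$, bounded in $\D^{M,p}$ for every $p$, such that $F$ has law
$N(0,I_d)$, $F_n\to F$ a.s., and
\[
\P(\det\sigma_F=0)>0,\qquad\liminf_nd_{TV}(F_n,F)>0 .
\]
\end{proposition}

\textbf{Proof.} We may take $d=1$; for $d>1$ one appends independent Gaussian
coordinates. Let $\Phi$ be the standard normal distribution function.

\textbf{Step 1: a regular sequence.} Define
\[
\frac1{\widetilde R_j}=\sum_{i\ge1}\frac1{iR_i}\min\Big(\frac ij,\frac{i^2}{j^2}\Big).
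\]
Exchanging the sums gives $\sum_j\sqrt j/\widetilde R_j\le4\sum_i\sqrt i/R_i$,
and the terms $i\le j$ give $\widetilde R_j\le2R_j$. Replacing $R$ by
$\widetilde R/\widetilde R_1$ can only make the class smaller. So we may assume
that $R_j/j$ is non decreasing and $R_j/j^2$ is non increasing.

We use Fa\`a di Bruno's formula in the form
\begin{equation}\label{FdB}
|D^j(\phi(Y))|\le\sum_\pi|\phi^{(|\pi|)}(Y)|\prod_{B\in\pi}|D^{|B|}Y|,\qquad
\sum_{|\pi|=l}\prod_{B\in\pi}|B|!=\frac{j!}{l!}\binom{j-1}{l-1},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Call a map
\emph{regular} if its $j$th derivative is bounded by $C^jM_j$ for all $j\ge1$.
Put $m_j=M_j/j!$. Since $R_j/j$ is non decreasing, $m_lm_b\le m_{l+b-1}$ for
$l,b\ge1$. Hence $m_{|\pi|}\prod_{B\in\pi}m_{|B|}\le m_j$, and (\ref{FdB})
shows that a composition of regular maps is regular. Analytic maps are regular
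on compact sets, because $M_j\ge j!$.

\textbf{Step 2: one block of digits.} Fix $k\ge1$ and let $N=2^k$. Put
$a_l=\beta/R_{l\vee k}$, where $\beta=\beta(k)$ is chosen so that
$\sum_{l\ge1}a_l=3/4$. With $U_l$ independent and uniform on $[0,1]$, let
\[
\tau(t)=\P\Big(\frac14+\sum_la_lU_l>t\Big).
\]
This is the classical cut-off of \cite[Section 1.3]{Ho}. It is smooth, equals
$1$ for $t\le1/4$ and $0$ for $t\ge1$, and satisfies
$|\tau^{(l)}|\le2^l/(a_1\cdots a_l)$.

Let $x_0,\dots,x_{N-1},y$ be independent standard Gaussian variables, and let
\[
s_c=\sum_{c'\ne c}e^{\beta(x_{c'}-x_c)},\qquad
Z=\sum_{c=0}^{N-1}\frac cN\,\tau(s_c)+\Big(1-\sum_{c=0}^{N-1}\tau(4s_c)\Big)\Phi(y).
\]
Let $c^*$ be the index of the largest $x_c$, and let $s=\min_cs_c=s_{c^*}$. Only
$c=c^*$ can have $s_c<1$. Thus
\[
Z=\frac{c^*}N\,\tau(s)+(1-\tau(4s))\Phi(y).
\]
By symmetry, $c^*$ is uniform and independent of $(s,y)$. We check three
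properties.

\emph{(a) $\E(e^{2\pi\mathrm iqZ})=0$ for every integer $q$ not divisible by
$N$.} On $\{s<1/4\}$, $Z$ is $c^*/N$ plus a function of $(s,y)$, and we average
over $c^*$. On $\{s\ge1/4\}$, $Z$ is $\Phi(y)$ plus a function of $x$, and we
average over $y$.

\emph{(b) On the non empty open set $\{s<1/16\}$ we have $Z=c^*/N$ and $DZ=0$.
Moreover $\P(s\ge1/16)\le21\sqrt k/\beta$.} The first assertion is clear. For
the second, let $w_c=e^{\beta x_c}/\sum_{c'}e^{\beta x_{c'}}$. Then
$s/(1+s)=1-\max_cw_c\le1-\sum_cw_c^2$. A Gaussian integration by parts, familiar
from the random energy model, gives
\[
\beta\,\E\Big(1-\sum_cw_c^2\Big)=\E\Big(\sum_cx_cw_c\Big)\le\E(\max_cx_c)\le\sqrt{2\ln N}.
\]
Now apply Markov's inequality.

\emph{(c) $|D^jZ|\le C^je^{k/4}M_j$ for $j\ge1$, with a universal $C$.} On
$\{s_c\le1\}$ we have $|D^is_c|\le(2\beta)^i$. Since $ia_i\le1$, we also have
$j!/l!\le1/(a_{l+1}\cdots a_j)$. By (\ref{FdB}), the $j$th derivatives of
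$\tau(s_c)$ and of $\tau(4s_c)$ are bounded by
\[
\frac{(32\beta)^j}{a_1\cdots a_j}=32^jM_j\prod_{l\le j\wedge k}\frac{R_k}{R_l}
\le32^jM_j\Big(\frac{k^{j\wedge k}}{(j\wedge k)!}\Big)^2\le2048^j\,e^{k/4}M_j .
\]
In the last step we used $k^i/i!\le8^ie^{k/8}$. At each point at most one index
$c$ contributes to the derivatives of $Z$. Finally $|\Phi^{(l)}|\le l!\le M_l$
and $M_lM_{j-l}\le M_j$, so Leibniz' rule gives (c).

\textbf{Step 3: all the digits.} For $i\ge0$ let $k_i=2^i$. Let $Z_i$ be the
block with $k=k_i$, the blocks being built on disjoint sets of Gaussian
coordinates. Put
\[
Y_n=\sum_{i=0}^n2^{1-k_i}Z_i,\qquad Y=\lim_nY_n .
\]
By (c), and since $e^{1/4}<2$, the series converges uniformly together with
each derivative. The $Y_n$ and $Y$ are regular, with a common constant.

The variable $Y$ is uniform modulo $1$. Indeed, given an integer $q\ne0$, let
$i$ be the largest index such that $2^{k_i-1}$ divides $q$. Then $q2^{1-k_i}$
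is an integer not divisible by $2^{k_i}$. By (a) and independence,
$\E(e^{2\pi\mathrm iqY})=0$.

Let $A$ be the event that $s<1/16$ in every block. We have
$1/\beta(k)\le C\sum_{l\ge k/2}1/R_l$, and therefore
\[
\sum_i\frac{\sqrt{k_i}}{\beta(k_i)}\le C\sum_l\frac1{R_l}\sum_{k_i\le2l}\sqrt{k_i}
\le C'\sum_l\frac{\sqrt l}{R_l}<\infty .
\]
By (b) and independence, $\P(A)>0$. On $A$ we have $DY=0$, and every $Y_n$ is
rational. Conditionally on $A$, the binary digits of $Y$ are independent and
fair, so $Y$ is uniform on $[0,1]$.

\textbf{Step 4: a Gaussian law.} Let $\tau$ be the cut-off with $k=1$. Let
$T=(T_1,T_2)$ be the map of the unit square which rotates each circle of radius
$t$ about the centre $o$ by the angle $\frac\pi2\tau(16t^2)$. It preserves the
Lebesgue measure. It is the identity outside the disc of radius $1/4$, and
$T_1(v,u)=1-u$ in the disc of radius $1/8$. The function
\[
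h(z,u)=\Phi^{-1}(T_1(\Phi(z),u))-z
\]
has compact support in $\R\times(0,1)$. We extend it with period $1$ in $u$. By
Step 1 it is regular.

Let $\xi$ be one more independent Gaussian coordinate, and put
\[
F=\xi+h(\xi,Y),\qquad F_n=\xi+h(\xi,Y_n).
\]
These functionals are regular with a common constant, and $h$ is bounded. So
they are bounded in $\D^{M,p}$, and $F_n\to F$ a.s. The pair
$(\Phi(\xi),Y\bmod1)$ is uniform on the square, so $F$ is standard Gaussian.

The event $A'=A\cap\{|(\Phi(\xi),Y)-o|<1/8\}$ has positive probability. On
$A'$, the map $(z,u)\mapsto z+h(z,u)$ equals $\Phi^{-1}(1-u)$ near $(\xi,Y)$.
Hence $DF=0$ on $A'$. Moreover, on $A'$, $F_n$ eventually belongs to the
countable set $\Phi^{-1}(\mathbb Q\cap(0,1))$. By Fatou's lemma,
$\liminf_nd_{TV}(F_n,F)\ge2\P(A')>0$. $\square$

\section{Chaos expansions and partition functions}\label{examples}

We first restate Theorem \ref{Main} in terms of the projections $J_q$ on the
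Wiener chaoses. Let $\omega:[1,\infty)\to[1,\infty)$ satisfy $\omega(1)=1$.
We assume that $\omega(t)/t$ is non increasing, and that $\omega(t)/t^a$ is non
decreasing for some $a>0$. We say that $(F_n)$ has \emph{decay} $\omega$ if,
for some $C,c>0$,
\[
\sup_n\|J_qF_n\|_2\le Ce^{-c\,\omega(q)}\qquad\text{for all }q\ge1 .
\]

\begin{corollary}\label{chaos}
Convergence in law to an absolutely continuous limit implies convergence in
total variation for all sequences with decay $\omega$ if and only if
\[
\int_1^\infty\Big(\frac{\omega(t)}t\Big)^{3/2}dt=\infty .
\]
\end{corollary}

For instance, if $\omega(t)$ is of order $t^{1/3}(\ln t)^{-b}$, the condition
is $b\le2/3$.

\textbf{Proof.} Let $\lambda=\omega^{-1}$ and $R_j=\sqrt{\lambda(j)}$. Then
\[
\sum_j\frac{\sqrt j}{R_j}=\frac12\int_1^\infty t^{-3/2}\sum_{j\le\omega(t)}\sqrt j\;dt,
\]
so (\ref{crit}) is equivalent to the stated condition. A tight sequence with
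bounded variances has bounded means. It therefore remains to check that, for
sequences with bounded means, decay $\omega$ is the same as boundedness in
$\D^{M,2}$. We use the identity
$\|D^jF\|_2^2=\sum_{q\ge j}\frac{q!}{(q-j)!}\|J_qF\|_2^2$. We also use
$M_j\le R_j^j\le e^{j/2a}M_j$, which follows from $R_j/R_i\le(j/i)^{1/2a}$ for
$i\le j$.

Assume decay $\omega$. We have
\[
q^{j/2}\le R_j^j\,(1\vee(\omega(q)/j))^{j/2a}\le(C'R_j)^je^{c\,\omega(q)/2}.
\]
Summing over $q$ gives the bound in $\D^{M,2}$.

Conversely, assume this bound, and take $j=\lfloor\varepsilon\omega(q)\rfloor$
with $\varepsilon\le1/2$. Then $j\le q/2$ and $R_j^2\le\varepsilon q$. Hence
\[
\|J_qF_n\|_2\le(2/q)^{j/2}C^{j+1}R_j^j\le C(C\sqrt{2\varepsilon})^j ,
\]
and a small $\varepsilon$ gives decay $\omega$. $\square$

In particular, an arbitrarily small but fixed amount of Ornstein--Uhlenbeck
smoothing is enough.

\begin{corollary}\label{OU}
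Let $t>0$, and let $(G_n)$ be bounded in $L^2(\Omega;\R^d)$. If $P_tG_n$
converges in law to an absolutely continuous limit, then it converges in total
variation.
\end{corollary}

\textbf{Proof.} We have $\|J_qP_tG_n\|_2\le e^{-tq}\|G_n\|_2$. Take
$\omega(q)=q$ in Corollary \ref{chaos}. $\square$

This applies to vectors of Gaussian partition functions
\[
Z_n(\beta)=\int\exp\Big(\beta W(h_n(s))-\frac{\beta^2}2|h_n(s)|^2\Big)\,m_n(ds),
\]
where $m_n$ is an $\R^d$ valued measure of finite variation. Indeed
$P_tZ_n(\beta')=Z_n(e^{-t}\beta')$. Suppose that $Z_n(\beta')$ is bounded in
$L^2$ and that $0<\beta<\beta'$. Then every absolutely continuous limit in law
of $Z_n(\beta)$ is a limit in total variation.

As an example, take the directed polymer in dimension $2+1$ with Gaussian
environment, at inverse temperature $\hat\beta$ divided by the square root of
the expected replica overlap. For every $\hat\beta<1$, Caravenna, Sun and
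Zygouras \cite[Section 2.2]{CSZ} prove that the partition functions are bounded
in $L^2$. They also prove that, for finitely many starting points whose mutual
distances converge on a logarithmic scale, the partition functions converge
jointly in law to the exponential of a Gaussian vector. By Corollary \ref{OU},
this convergence holds in total variation whenever the covariance of that
vector is invertible. No Malliavin matrix has to be estimated.

\begin{thebibliography}{99}
\small

\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa. Structure of level sets and
Sard-type properties of Lipschitz maps. \emph{Ann. Sc. Norm. Super. Pisa Cl.
Sci.} 12 (2013), 863--902.

\bibitem{BL} D. Bakry, M. Ledoux. L\'evy--Gromov's isoperimetric inequality
for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123
(1996), 259--281.

\bibitem{BC} V. Bally, L. Caramellino. On the distance between probability
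density functions. arXiv:1311.7555.

\bibitem{BCP} V. Bally, L. Caramellino, G. Poly. Regularization lemmas and
convergence in total variation. arXiv:1907.12328.

\bibitem{Ba} T. Bang. The theory of metric spaces applied to infinitely
differentiable functions. \emph{Math. Scand.} 1 (1953), 137--152.

\bibitem{BH} N. Bouleau, F. Hirsch. \emph{Dirichlet Forms and Analysis on
Wiener Space}. De Gruyter, 1991.

\bibitem{Br} S. Brendle. The logarithmic Sobolev inequality for a submanifold
in Euclidean space. arXiv:1908.10360.

\bibitem{CSZ} F. Caravenna, R. Sun, N. Zygouras. Universality in marginally
relevant disordered systems. arXiv:1510.06287.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential
Operators I}. Springer, 1983.

\bibitem{Ko} E. Kosov. On fractional regularity of distributions of functions
in Gaussian random variables. arXiv:1812.02416.

\bibitem{KZ1} E. Kosov, A. Zhukova. Estimates of the total variation distance
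between laws of Sobolev mappings on Gaussian spaces. arXiv:2607.25645.

\bibitem{KZ2} E. Kosov, A. Zhukova. Nondegeneracy and regularity of polynomial
pushforwards. arXiv:2608.01516.

\bibitem{Kup} I. Kupka. Counterexample to the Morse--Sard theorem in the case
of infinite-dimensional manifolds. \emph{Proc. Amer. Math. Soc.} 16 (1965),
954--957.

\bibitem{Kus} S. Kusuoka. On the absolute continuity of the law of a system of
multiple Wiener integral. \emph{J. Fac. Sci. Univ. Tokyo} 30 (1983), 191--197.

\bibitem{LRT} A. Lerario, L. Rizzi, D. Tiberio. Sard properties for polynomial
maps in infinite dimension. arXiv:2407.02296.

\bibitem{NSV} F. Nazarov, M. Sodin, A. Volberg. Lower bounds for quasianalytic
functions, I. How to control smooth functions? arXiv:math/0208233.

\bibitem{NNP} I. Nourdin, D. Nualart, G. Poly. Absolute continuity and
convergence of densities for random vectors on Wiener chaos. arXiv:1207.5115.

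\bibitem{NP} I. Nourdin, G. Poly. Convergence in total variation on Wiener
chaos. arXiv:1205.2682.

\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}.
Second edition, Springer, 2006.

\bibitem{UZ} A. S. \"Ust\"unel, M. Zakai. \emph{Transformation of Measure on
Wiener Space}. Springer, 2000.

\end{thebibliography}

\end{document}
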